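\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage,hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\FSMap}{\mathrm{FSMap}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\newcommand{\fin}{\hfill$\star$}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator*{\Res}{Res}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\title{\textsc{Topological recursion for fully simple stuffed maps\\ from Heisenberg constraints}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fully simple maps whose faces are discs are counted by topological recursion on the exchanged spectral curve. We extend this recursion to faces of any topology with arbitrary weights. For finitely many types of faces, we obtain the blobbed topological recursion conjectured by Borot and Garcia-Failde, with explicit blobs. Up to sign, these are the blobs of ordinary stuffed maps under an optimal condition on the face degrees. The conjecture of the same authors for maps with loops holds under that condition and is false in general, in particular for the $O(\nu)$ loop model.
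\end{abstract}

\tableofcontents

\section{Introduction: stuffed maps and fully simple stuffed maps}

A \emph{cell} of type $(h;\ell_1,\ldots,\ell_k)$ is a compact connected oriented surface of genus $h$ bounded by $k\geq 1$ polygons, of \emph{perimeters} $\ell_1,\ldots,\ell_k\geq 1$. It is a \emph{disc} if $(h,k)=(0,1)$ and a \emph{cylinder} if $(h,k)=(0,2)$. A \emph{stuffed map} of topology $(g,n)$ is a closed connected oriented surface of genus $g$, obtained by gluing in pairs the sides of finitely many cells, $n$ of which are labelled discs with a marked side \cite{Bor14}. These $n$ discs are the \emph{boundary faces} and the other cells are the \emph{internal faces}. Stuffed maps are considered up to orientation-preserving homeomorphisms respecting this structure. As in \cite{BGF}, we speak of \emph{usual maps} when all internal faces are discs, and of \emph{maps with loops} when they are discs or cylinders.

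\begin{defn}
A stuffed map is \emph{fully simple} if the corners of its boundary faces lie at pairwise distinct vertices. When this is not required, we call it \emph{ordinary}. \fin
\end{defn}

\begin{defn}[\emph{Generating series}]
An internal face of type $(h;\ell_1,\ldots,\ell_k)$ receives a formal weight $t_{h;\ell_1,\ldots,\ell_k}$, symmetric in the $\ell_i$, and we write $t_\ell=t_{0;\ell}$. Let $\Map_{g;k_1,\ldots,k_n}$ be the sum, over ordinary stuffed maps $M$ of genus $g$ with boundary perimeters $k_1,\ldots,k_n$, of the product of the face weights times $t^{\#\text{vertices}}/\#\Aut(M)$. Let $\FSMap_{g;k_1,\ldots,k_n}$ be the same sum over fully simple stuffed maps, in which vertices on the boundary faces receive no factor $t$. For $n=0$ both sums are denoted $\Map_{g,\emptyset}$. We set
\[
W_{g,n}=\delta_{g,0}\delta_{n,1}\frac{t}{x_1}+\sum_{k_i\geq 1}\frac{\Map_{g;k_1,\ldots,k_n}}{x_1^{k_1+1}\cdots x_n^{k_n+1}},\qquad
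X_{g,n}=\delta_{g,0}\delta_{n,1}\frac{t}{w_1}+\sum_{k_i\geq 1}\FSMap_{g;k_1,\ldots,k_n}\prod_{i=1}^n w_i^{k_i-1}.
\]
\fin
\end{defn}

For usual maps and $t=\alpha^{-1}$, these are the series of \cite{BCGF} up to powers of $\alpha$. For all stuffed maps, discs and cylinders satisfy \cite{BGF}
\begin{equation}\label{unstable}
X_{0,1}(W_{0,1}(x))=x,\qquad
\Big(W_{0,2}+\frac{1}{(x_1-x_2)^2}\Big)\dd x_1\dd x_2=\Big(X_{0,2}+\frac{1}{(w_1-w_2)^2}\Big)\dd w_1\dd w_2,
\end{equation}
where $w_i=W_{0,1}(x_i)$. Passing from ordinary to fully simple thus exchanges the two functions $x$ and $y=W_{0,1}(x)$ of the spectral curve and preserves its bidifferential $B$. Ordinary maps with loops obey topological recursion \cite{BEO}, and ordinary stuffed maps obey its blobbed version \cite{Bor14,BS}; a bijective proof of both was recently given in \cite{BGM}. Borot and Garcia-Failde \cite{BGF} proposed the following counterparts, see also \cite[Section 5.3]{BCGF}.
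\begin{itemize}
\item[(L)] Fully simple maps with loops obey topological recursion on the exchanged spectral curve.
\item[(S)] Fully simple stuffed maps obey blobbed topological recursion on the exchanged spectral curve, for blobs that remain to be found.
\end{itemize}

The case of usual maps is the main theorem of Borot, Charbonnier and Garcia-Failde \cite{BCGF}. It was obtained independently, together with an extension to hypermaps, in \cite{BDKS}. Since then, universal functional relations between the $W_{g,n}$ and the $X_{g,n}$ have been established \cite{BDKS,BCGLS}. Alexandrov, Bychkov, Dunin-Barkowski, Kazarian and Shadrin proved that these relations describe the exchange of $x$ and $y$ in topological recursion on compact curves \cite{ABDKS22}, and built on them a generalised recursion \cite{ABDKS24,ABDKS25}. Their exchange theorem concerns systems without blobs for which $B$ has no pole off the diagonal. A single type of cylindrical face already creates such a pole, so the theorem neither decides (L) nor gives the blobs in (S).

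\medskip

\noindent\textbf{Outline.} Theorem~\ref{thm:general} gives a recursion on $2g-2+n$ for the $X_{g,n}$, with no assumption on the weights. When finitely many weights are non-zero, it becomes blobbed topological recursion on the exchanged curve with an explicit blob term (Theorem~\ref{thm:blobbed}), which establishes (S). Let then $r$ be the degree of $y$ and $D$ the largest perimeter in a face that is not a disc. If $r\geq 3D$, the exchange simply multiplies the blob of topology $(g,n)$ by $(-1)^n$ (Theorem~\ref{thm:same}). The theorem of \cite{BCGF} is the case $D=0$, of which we get a new proof. The argument rests on linear constraints for the partition function, derived in Section~\ref{S2} and rewritten on the spectral curve in Section~\ref{S3}. The three theorems are proved in Section~\ref{S4}. In Section~\ref{S5} we show that (L) is true for $r\geq 3D$, false for $2\leq r<3D$ and non-degenerate cylinder weights, and false for the $O(\nu)$ model with $\nu\neq 0,\pm1$. We also answer the question on symplectic invariance raised in \cite[Section 5.1]{BCGF}.

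\section{Heisenberg constraints}\label{S2}

Until Section~\ref{S42}, identities are meant monomial by monomial in the face weights. The coefficient of each monomial is expanded as a Laurent series in $w^{-1}$, and $\oint$ extracts the coefficient of $w^{-1}\dd w$. We collect the face weights in
\[
T(m)=\sum_{h\geq 0}\hbar^{2h}T_h(m),\qquad T_h(m)=\sum_{k\geq1}\frac{1}{k!}\sum_{\ell_1,\ldots,\ell_k\geq 1}t_{h;\ell_1,\ldots,\ell_k}\prod_{i=1}^k\frac{m_{\ell_i}}{\ell_i},
\]
and we define the partition function
\[
Z=\exp\bigg(-\frac{p_2}{2\hbar}+\sum_{g,n\geq0}\frac{\hbar^{2g-2+n}}{n!}\sum_{k_1,\ldots,k_n\geq 1}\FSMap_{g;k_1,\ldots,k_n}\prod_{i=1}^n\frac{p_{k_i}}{k_i}\bigg).
\]
The first term removes the single edge, which is the only fully simple map without internal faces. Hence the coefficient of each monomial in $Z$ belongs to $\mathcal F=\mathbb C[t,\hbar^{\pm1}][p_1,p_2,\ldots]$.

\begin{defn}[\emph{Moment operators}]
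Set
\[
\mathsf J(w)=\frac tw+\hbar\sum_{k\geq1}\big(p_kw^{-k-1}+kw^{k-1}\partial_{p_k}\big),\qquad
\mathsf Sf(w)=\frac1\hbar\int_{w-u\hbar/2}^{w+u\hbar/2}f=\sum_{i\geq0}\frac{u^{2i+1}\hbar^{2i}f^{(2i)}(w)}{4^i(2i+1)!}.
\]
For every $k\in\mathbb Z$, we define
\[
\hat m_k=\oint\sum_{j\geq0}(\partial_w^jw^k)\,[u^{j+1}]\no{e^{\mathsf S\mathsf J(w)}}\,\dd w,
\]
where the colons place the $\partial_{p_i}$ to the right. \fin
\end{defn}

With $\deg p_i=i$, the $j$-th term has degree $k-2j$. So $\hat m_k$ acts on $\mathcal F$, even for $k<0$.

\begin{lem}\label{lem:Z}
The operators $\hat m_1,\hat m_2,\ldots$ commute, and $Z=\exp\big(\hbar^{-2}T(\hat m_1,\hat m_2,\ldots)\big)\cdot1$. \fin
\end{lem}

\begin{proof}
By polynomiality in $t$, we may take $t=\hbar N$ and $p_k=\Tr A^k$, for a Hermitian matrix $A$ of large size $N$. The matrix model for fully simple stuffed maps \cite{BGF} states that
\[
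e^{p_2/2\hbar}Z=\mathbb E\Big[\exp\big(\hbar^{-2}T(\hbar\Tr M,\hbar\Tr M^2,\ldots)+\hbar^{-1}\Tr MA\big)\Big],
\]
where the Hermitian matrix $M$ has density proportional to $e^{-\Tr M^2/2\hbar}$. Since $\mathbb E[e^{\Tr MA/\hbar}]=e^{p_2/2\hbar}$, it suffices to show that $\hat m_k=e^{-p_2/2\hbar}\,\hbar\Tr(\hbar\partial_A)^k\,e^{p_2/2\hbar}$ for $k\geq1$.

Let $a_i$ be the eigenvalues of $A$ and $\Delta$ their Vandermonde determinant. On invariant functions we have $\Tr\partial_A^k=\Delta^{-1}\sum_i\partial_{a_i}^k\Delta$ \cite{HC}. Summing the residues at $w=a_i$ shows that
\[
\Delta^{-1}\sum_{i=1}^Ne^{s\partial_{a_i}}\big(\Delta F(p)\big)=\frac1s\oint\prod_{j=1}^N\frac{w+s-a_j}{w-a_j}\;F\big((p_k+(w+s)^k-w^k)_{k}\big)\,\dd w.
\]
Taking $s=u\hbar$ and translating $w$ by $-s/2$, we get $\hbar\Tr(\hbar\partial_A)^k=k!\,[u^{k+1}]\oint\no{e^{\mathsf S\mathsf J}}\dd w$. Conjugation by $e^{p_2/2\hbar}$ multiplies the integrand by $e^{uw}$, and this gives $\hat m_k$.
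\end{proof}

\begin{lem}\label{lem:heis}
For $k,\ell\geq1$, we have $\hat m_{-k}\cdot1=0$ and $[\hat m_{-k},\hat m_\ell]=\hbar^2k\,\delta_{k,\ell}$. \fin
\end{lem}

\begin{proof}
We may treat $t$ and $\hbar\neq 0$ as complex numbers. Let $H=\mathbb C((w^{-1}))$ and $H_-=w^{-1}\mathbb C[[w^{-1}]]$, and let $\pi$ be the projection onto $H_-$ along $\mathbb C[w]$. The boson--fermion correspondence \cite{KR} attaches linearly an operator $\widehat P$ on $\mathcal F$ to each operator $P$ on $H$ that raises degrees by a bounded amount. It has three properties. First, $\widehat P\cdot1=0$ if $P$ strictly lowers degrees. Second,
\begin{equation}\label{cocycle}
[\widehat P,\widehat Q]=\widehat{[P,Q]}+\Tr_{H_-}\big(\pi P(1-\pi)Q-\pi Q(1-\pi)P\big).
\end{equation}
Third, with $\mathsf J_0=\hbar^{-1}(\mathsf J-t/w)$, the operator attached to $f(w)e^{s\partial_w}$ is $s^{-1}\oint f(w)\big(\no{\exp\int_w^{w+s}\mathsf J_0}-1\big)\dd w$.

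Let $\nabla=\hbar\partial_w+t/w$ and define the Weyl quantisation by
\[
\mathrm{Op}\big(f(w)e^{u\xi}\big)=e^{u\nabla/2}f\,e^{u\nabla/2}=f(w+u\hbar/2)\,(1+u\hbar/w)^{t/\hbar}\,e^{u\hbar\partial_w}.
\]
By the third property, the attached operator is $(u\hbar)^{-1}\oint f\,\big(\no{e^{\mathsf S\mathsf J}}-e^{\mathsf S(t/w)}\big)\dd w$. The operator $\Lambda=w+\nabla$ is invertible on $H$, and
\[
\Lambda\,\mathrm{Op}(\sigma)=\mathrm{Op}\big((w+\xi)\sigma+\tfrac\hbar2(\partial_w-\partial_\xi)\sigma\big).
\]
Hence $\mathrm{Op}((w+\xi)^k)=\Lambda^k$ for all $k\in\mathbb Z$, the symbol being expanded in powers of $\xi$. It follows that $\hat m_k-\hbar\widehat{\Lambda^k}$ is a scalar. This scalar vanishes for $k<0$, because $[u^{j+1}]e^{\mathsf S(t/w)}$ is a multiple of $w^{-j-1}$. This proves the first claim.

Now take $P=\Lambda^{-k}$ and $Q=\Lambda^\ell$. They commute and $P$ preserves $H_-$, so \eqref{cocycle} reduces to $\Tr_{H_-}(\pi PQ-P\pi Q)$. Replacing $\pi$ by another projection $\pi'$ onto $H_-$ changes this by the trace of the commutator of $(\pi'-\pi)Q$ with $P$. That trace is zero, since $(\pi'-\pi)Q$ has finite rank on $H_-$. We choose $\pi'$ diagonal in the topological basis $\Lambda^j\cdot1=w^j+O(w^{j-1})$, $j\in\mathbb Z$. In this basis $\Lambda$ is the shift, and the trace equals $k\delta_{k,\ell}$.
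\end{proof}

The two lemmas give the following constraints, which are in the spirit of those of Kac and Schwarz \cite{KS}.

\begin{cor}\label{cor:constraints}
We have $\hat m_0=t$, and for $\ell\geq1$:
\[
\hat m_\ell Z=\hbar^2\ell\,\partial_{t_\ell}Z,\qquad
\hat m_{-\ell}Z=\ell\,\frac{\partial T}{\partial m_\ell}(\hat m_1,\hat m_2,\ldots)\,Z.
\]
\fin
\end{cor}

\section{Relating the constraints and the generating series}\label{S3}

\subsection{The spectral curve}

We call a series in the face weights \emph{entire} if its coefficients are polynomials. This is the case for $X_{0,1}-t/w$ and for all other $X_{g,n}$.

\begin{lem}
There exist unique series $a,b$ and a unique entire series $y(\zeta)$ with $y(0)=0$, equal to $0$, $t$ and $\zeta$ at zero face weights, such that
\[
x(\zeta)\coloneqq X_{0,1}(y(\zeta))=\zeta+a+\frac b\zeta.
\]
\fin
\end{lem}

\begin{proof}
At zero face weights $X_{0,1}=w+t/w$. The equation can be solved uniquely order by order, because $\zeta^{-1}\mathbb C[t][\zeta]$ is the direct sum of $(1-t\zeta^{-2})\,\zeta\,\mathbb C[t][\zeta]$ and of the span of $1$ and $\zeta^{-1}$.
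\end{proof}

The symbol $\oint$ has the same meaning in the three coordinates $w=y(\zeta)$, $\zeta$ and $x$. In particular, every $1$-form satisfies
\begin{equation}\label{expand}
\vartheta=\sum_{k\in\mathbb Z}\Big(\oint x^k\vartheta\Big)\,\frac{\dd x}{x^{k+1}}.
\end{equation}

\begin{defn}[\emph{Fully simple and mixed differentials}]
With $w_i=y(\zeta_i)$ and $I=\{\zeta_1,\ldots,\zeta_n\}$, we set
\[
\chi_{g,n}(I)=\Big(X_{g,n}+\frac{\delta_{g,0}\delta_{n,2}}{(w_1-w_2)^2}\Big)\dd w_1\cdots\dd w_n,\qquad
Y_{g;\ell_1,\ldots,\ell_s}(I)=\Big(\prod_{j=1}^s\ell_j\partial_{t_{\ell_j}}\Big)\chi_{g,n}(I),
\]
where derivatives are taken at fixed $w_i$ and $\chi_{g,0}=\Map_{g,\emptyset}$. We write $B=\chi_{0,2}$ and $Y_\ell(\zeta)=Y_{0;\ell}(\zeta)$. The \emph{complexity} of $\chi_{g,n}$ is $2g-2+n$, and that of $Y_{g;\ell_1,\ldots,\ell_s}(I)$ is $2g-2+n+s$. \fin
\end{defn}

The series $Y$ count stuffed maps with $n$ fully simple and $s$ ordinary boundaries. We have $\chi_{0,1}=x\,\dd y$, and $B-\dd\zeta_1\dd\zeta_2/(\zeta_1-\zeta_2)^2$ is entire. By \eqref{unstable}, $(x,y,B)$ is the ordinary spectral curve. Both families of generating series are read near $\zeta=0$, whereas $\oint$ expands at large $\zeta$, on the second sheet of $x$.

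\subsection{Expansion of the constraints}

Two quantities appear when Corollary~\ref{cor:constraints} is expanded by topology. The first one involves the cells of negative Euler characteristic. Let $\tau_{h;\ell_0,\ldots,\ell_k}$ be the value of $\partial_{m_{\ell_0}}\cdots\partial_{m_{\ell_k}}T_h$ at $m_\ell=\Map_{0;\ell}$, and set
\[
V(x)=\frac{x^2}{2}-\sum_{\ell\geq1}\tau_{0;\ell}\,x^\ell,\qquad
f_\ell(x)=-\frac{x^{-\ell}}{\ell}+\sum_{k\geq1}\tau_{0;k,\ell}\,x^k.
\]

\begin{defn}[\emph{Potential of topology $(g,n+1)$}]
We define
\begin{equation}\label{defU}
U_g(x;I)=\sum_{\substack{h,k\geq0\\2h+k\geq2}}\frac1{k!}\sum_{\ell_0,\ldots,\ell_k\geq1}\tau_{h;\ell_0,\ldots,\ell_k}\,x^{\ell_0}\sum\prod_\beta Y_{g_\beta;(\ell_j)_{j\in K_\beta}}(I_\beta).
\end{equation}
The last sum runs over set partitions $\{K_\beta\}$ of $\{1,\ldots,k\}$, decompositions $I=\bigsqcup_\beta I_\beta$ into possibly empty sets, and genera such that $h+\sum_\beta(g_\beta+\#K_\beta-1)=g$. Factors $Y_{0;\ell}(\emptyset)$ are excluded. \fin
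\end{defn}

The second quantity is universal. Take commuting variables $\epsilon_1,\ldots,\epsilon_n$ with $\epsilon_i^2=0$, write $\epsilon_J=\prod_{\zeta_i\in J}\epsilon_i$, and set
\begin{equation}\label{kappa}
\kappa_k(\zeta'_1,\ldots,\zeta'_k)=\sum_{g\geq0}\sum_{J\subseteq I}\hbar^{2g-2+2k}\epsilon_J\,\frac{\chi_{g,k+\#J}(\zeta_1',\ldots,\zeta_k',J)}{\dd y(\zeta_1')\cdots\dd y(\zeta_k')},\qquad
\tilde\kappa_k=\kappa_k-\frac{\delta_{k,2}\,\hbar^2}{(y(\zeta'_1)-y(\zeta'_2))^2}.
\end{equation}

\begin{defn}[\emph{Recursion integrand}]
Let $\mathsf S_i$ be $\mathsf S$ acting on the variable $y(\zeta_i')$, and
\[
E(\zeta,u)=\exp\Big(-ux(\zeta)+\sum_{k\geq1}\frac{1}{k!}\,\mathsf S_1\cdots\mathsf S_k\,\tilde\kappa_k\big|_{\zeta'_1=\cdots=\zeta'_k=\zeta}\Big).
\]
For $(g,n)\neq(0,0)$, we define
\[
\mu_g(\zeta;I)=\sum_{j\geq0}\Big(-\dd\frac{1}{\dd x}\Big)^j\big([u^{j+1}\hbar^{2g}\epsilon_I]E(\zeta,u)\,\dd y\big)=\chi_{g,n+1}(\zeta,I)+R_g(\zeta;I),
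\]
where $\chi_{g,n+1}$ is the term $j=0$ and $R_g$ is the sum of the others. \fin
\end{defn}

The form $R_g$ is exact. It is a finite expression in differentials of smaller complexity than $\chi_{g,n+1}$. For instance,
\begin{equation}\label{R03}
R_0(\zeta;\zeta_1)=0,\qquad R_0(\zeta;\zeta_1,\zeta_2)=-\dd\,\frac{B(\zeta,\zeta_1)B(\zeta,\zeta_2)}{\dd x\,\dd y}.
\end{equation}
The expression $R_g$ comes from \cite{ABDKS22,ABDKS24}: up to sign and exchange of $x$ and $y$, it is the integrand of generalised topological recursion. Our constraints compute $\mu_g$.

\begin{lem}\label{lem:key}
As expansions at large $\zeta$, we have $y=V'(x)-W_{0,1}(x)$, and for $(g,n)\neq(0,0)$:
\begin{equation}\label{key}
\mu_g(\zeta;I)=\sum_{\ell\geq1}Y_{g;\ell}(I)\,\dd f_\ell(x)+\dd U_g(x;I).
\end{equation}
In particular $Y_{g;\ell}(I)=\oint x^\ell\mu_g(\zeta;I)$, and $B(\zeta,\zeta_0)=\sum_\ell Y_\ell(\zeta_0)\,\dd f_\ell(x(\zeta))$. \fin
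\end{lem}

\begin{proof}
The operator $\no{e^{\mathsf S\mathsf J(w)}}$ shifts each $p_k$ by $\hbar\,\mathsf S(kw^{k-1})$ and then multiplies by $\exp\mathsf S(t/w+\hbar\sum_kp_kw^{-k-1})$. We apply it to $Z$ and substitute $p_k=\hbar^{-1}\sum_i\epsilon_i\,kw_i^{k-1}\dd w_i$. Then $\hbar\sum_kp_kw^{-k-1}$ becomes $\sum_i\epsilon_i\,\dd w_i/(w-w_i)^2$, which completes $X_{0,2}$ into $B$. Taylor's formula for $\log Z$ gives
\[
Z^{-1}\no{e^{\mathsf S\mathsf J(w)}}Z=e^{u(x-w)}E(\zeta,u).
\]
A second use of Taylor's formula sums the powers of $x-w$:
\begin{equation}\label{mk}
Z^{-1}\hat m_kZ=\oint\Big(\int_w^xv^k\dd v\Big)\dd w+\sum_{j\geq0}\oint(\partial_x^jx^k)\,[u^{j+1}]E\,\dd w.
\end{equation}
This is legitimate for $k<0$ too, since $(x-w)/w=t/w^2$ at zero face weights. We integrate by parts. The first term becomes $\delta_{k,-2}-\oint x^ky\,\dd x$. The second one vanishes at $\hbar=\epsilon_i=0$, and its coefficient of $\hbar^{2g}\epsilon_I$ is $\oint x^k\mu_g(\zeta;I)$.

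The left-hand side of \eqref{mk} is given by Corollary~\ref{cor:constraints}. For $k=0$ it is $t$. For $k=\ell>0$, its coefficient of $\hbar^{2g}\epsilon_I$ is $Y_{g;\ell}(I)$. For $k=-\ell$, it is $\ell$ times the expectation of $\partial_{m_\ell}T$ in variables $m_1,m_2,\ldots$ whose joint cumulants are
\[
\Big(\prod_{j=1}^s\hbar^2\ell_j\partial_{t_{\ell_j}}\Big)\log Z=\sum_{g,J}\hbar^{2g-2+2s}\epsilon_J\,Y_{g;\ell_1,\ldots,\ell_s}(J).
\]
Expand $T$ around $m_j=\Map_{0;j}$ and use the moment--cumulant formula. The term at $\hbar=\epsilon_i=0$ is $\ell\tau_{0;\ell}$, and the coefficient of $\hbar^{2g}\epsilon_I$ is $\ell\sum_j\tau_{0;\ell,j}Y_{g;j}(I)+\ell\,[x^\ell]U_g(x;I)$. We now know $\oint x^ky\,\dd x$ and $\oint x^k\mu_g$ for all $k\in\mathbb Z$, and \eqref{expand} concludes.
\end{proof}

\section{Topological recursion for fully simple stuffed maps}\label{S4}

We first solve \eqref{key} for arbitrary weights. We then localise the solution at the ramification points when there are finitely many types of faces, and finally compare the resulting blobs with the ordinary ones.

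\subsection{Recursion for arbitrary weights}

Let $G(\zeta,\zeta_0)=\sum_\ell Y_\ell(\zeta_0)f_\ell(x(\zeta))$, which is a primitive in $\zeta$ of $B(\zeta,\zeta_0)$.

\begin{thm}\label{thm:general}
For arbitrary face weights and $2g-1+n>0$, we have
\begin{equation}\label{rec}
\chi_{g,n+1}(\zeta_0,I)=\oint G(\zeta,\zeta_0)\big(R_g(\zeta;I)-\dd U_g(x(\zeta);I)\big).
\end{equation}
This determines all $\chi_{g,n}$ from $(x,y,B)$ and the face weights, by induction on the complexity. \fin
\end{thm}

\begin{proof}
We have $\oint f_k\,\dd f_\ell=\tau_{0;\ell,k}-\tau_{0;k,\ell}=0$, so \eqref{key} gives $\oint G\mu_g=\oint G\,\dd U_g$. On the other hand, $G+\dd\zeta_0/(\zeta-\zeta_0)$ and $\chi_{g,n+1}$ are entire in $\zeta$, so $\oint G\chi_{g,n+1}(\zeta,I)=-\chi_{g,n+1}(\zeta_0,I)$. Since $\mu_g=\chi_{g,n+1}+R_g$, this proves \eqref{rec}.

In a term of \eqref{defU}, the complexities of the factors $Y$ are non-negative and add up to $(2g-1+n)-(2h-1+k)$. Each is therefore smaller than $2g-1+n$. By Lemma~\ref{lem:key}, the derivation $\ell\partial_{t_\ell}$ sends $\chi_{g',n'}(I')$ to $\oint x^\ell\mu_{g'}(\zeta;I')$, or to $-\oint x^\ell y\,\dd x$ if $(g',n')=(0,0)$. It thus raises the complexity by at most one. By the Leibniz rule, each $Y$ is an iterated integral of an expression in differentials $\chi$ of at most its own complexity. So the recursion is closed.
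\end{proof}

For maps with loops $U_g=0$. Then \eqref{rec} is the recursion of \cite{ABDKS24} on the exchanged curve, with the sum of residues replaced by one contour integral.

\subsection{Loop equations}\label{S42}

\emph{For the rest of Section~\ref{S4}, we allow finitely many types of faces, with small complex weights, and $0<|t|\leq1$.} We set $r=\deg V'$. We let $D$ be the largest perimeter occurring in a cell of non-zero weight which is not a disc, with $D=0$ if there is none. The indices $\ell_j$ in \eqref{defU} are then at most $D$, and $\tau_{0;k,\ell}=0$ unless $k,\ell\leq D$. We always count $t_1,\ldots,t_D$ among the parameters.

We say that a function has \emph{order} at most $e$ if it is $O(\zeta^e)$ as $\zeta\to\infty$, and that a $1$-form has order at most $e$ if it is $O(\zeta^e)\,\dd\zeta/\zeta$.

\begin{lem}\label{lem:rational}
For small enough weights, the above series converge near $\zeta_i=0$, and:
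\begin{itemize}
\item[(i)] $y$ is a polynomial of degree $r$, and $\dd x$ does not vanish at the zeroes of $\dd y$;
\item[(ii)] $B-\dd\zeta_1\dd\zeta_2/(\zeta_1-\zeta_2)^2$ and $Y_1,\ldots,Y_D$ are polynomial forms of order at most $D$ in each variable, and the forms $Y_\ell$, $\ell\geq 1$, are linearly independent;
\item[(iii)] for $2g-2+n>0$, the form $\chi_{g,n}$ is rational, with poles only where some $\zeta_i$ is $\infty$ or a zero of $\dd y$;
\item[(iv)] $\mu_g(\zeta;I)$ has order at most $D$ and is holomorphic at the zeroes of $\dd y$. \fin
\end{itemize}
\end{lem}

\begin{proof}
Write $[\,\cdot\,]_{>0}$ for the part of positive degree in $\zeta$. Lemma~\ref{lem:key} gives $y=[V'(x)]_{>0}$ and
\[
[\zeta^0]V'(x)=0,\qquad[\zeta^{-1}]V'(x)=t,\qquad\Map_{0;\ell}=-\oint x^\ell y\,\dd x\quad(1\leq\ell\leq D).
\]
These are polynomial equations for $a$, $b$ and the $\Map_{0;\ell}$, with unipotent Jacobian at zero weights. The implicit function theorem gives convergence. For small weights $|b|<2$ and $y$ is injective on $|\zeta|<4$, whence (i).

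By Lemma~\ref{lem:key}, the entire part of $B(\zeta,\zeta_0)$ is $\sum_{k,j\leq D}\tau_{0;k,j}Y_j(\zeta_0)\,\dd[x^k]_{>0}$. Hence
\[
Y_\ell=\dd[x^\ell]_{>0}+\sum_{k,j\leq D}\Big(\oint x^\ell\,\dd[x^k]_{>0}\Big)\tau_{0;k,j}\,Y_j.
\]
For $\ell\leq D$ this is a linear system close to the identity. So $Y_1,\ldots,Y_D$ converge and form a basis of the polynomial forms of order at most $D$. For $\ell>D$, the form $Y_\ell$ has order exactly $\ell$. This proves (ii), and (iv) for $\mu_0(\zeta;\zeta_1)=B$.

We now argue by induction on the complexity, including the statement that $\chi_{g,n}$ is holomorphic in the weights and in $|\zeta_i|<3$. The Taylor coefficients in the weights of the integrand of \eqref{rec} have their finite poles among $0$, $\pm\sqrt t$ and the $\zeta_i$. So $\oint$ is the normalised integral over $|\zeta|=\rho$ whenever $\max(2,|\zeta_0|,\ldots,|\zeta_n|)<\rho<3$, and \eqref{rec} gives the holomorphy of $\chi_{g,n+1}$.

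Fix $I$ in the disc. By \eqref{key}, the Laurent expansion of $\mu_g$ on the circle has no term above $\zeta^{D-1}\dd\zeta$. Hence $\mu_g$ extends holomorphically to $\rho\leq|\zeta|<\infty$, with order at most $D$. The form $R_g$ is rational by induction. Outside the circle its only poles are $\infty$ and the zeroes of $\dd y$, with multiplicities bounded independently of $I$. Thus $\chi_{g,n+1}(\cdot,I)=\mu_g-R_g$ lies in a fixed finite-dimensional space of rational forms with poles at these points. By symmetry, $\chi_{g,n+1}$ lies in a tensor power of that space. This proves (iii), and (iv) extends to all $I$ by rationality.
\end{proof}

The passage from (iv) to the loop equations is a local phenomenon, discovered in \cite{ABDKS22,ABDKS24}. We include a proof suited to our setting. Its second step is a form of the fact that $W_{1+\infty}$ at central charge $2$ is generated by its fields of spins $1$ and $2$ \cite{FKRW}.

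\begin{lem}\label{lem:loop}
Let $q$ be a simple zero of $\dd y$ and $\sigma$ the local involution preserving $y$. For all $g,n\geq0$, the following functions of $\zeta$ are holomorphic at $q$:
\[
\frac{\chi_{g,n+1}(\zeta,I)+\chi_{g,n+1}(\sigma\zeta,I)}{\dd y},\qquad
\frac{1}{\dd y^2}\Big(\chi_{g-1,n+2}(\zeta,\sigma\zeta,I)+\sum_{\substack{h+h'=g\\J\sqcup J'=I}}\chi_{h,1+\#J}(\zeta,J)\,\chi_{h',1+\#J'}(\sigma\zeta,J')\Big).
\]
\fin
\end{lem}

\begin{proof}
For $w$ near $w_*=y(q)$, let $\zeta_\pm(w)$ be its two preimages near $q$. Introduce commuting symbols $\mathsf X_\pm(w)$. A \emph{field} is a polynomial $P$ in $\hbar$ and in the $\partial_w^j\mathsf X_\pm$, $j\geq0$, which is invariant under exchange of signs. We define $\langle P\rangle$ by the moment--cumulant formula, with cumulants $\kappa_k$ evaluated at the points $\zeta_\pm(w)$. For a pair of factors of the same sign, $\tilde\kappa_2$ replaces $\kappa_2$. The coefficients of $\langle P\rangle$ are meromorphic near $w_*$.

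Give $\hbar$ and each $\epsilon_i$ degree $1$. We call $P$ \emph{$N$-regular} if, for every $I$, the terms of degree at most $N$ in $\langle P\rangle$ are holomorphic at $w_*$. We must show that $\mathsf L=\mathsf X_++\mathsf X_-$ and $\mathsf Q=\mathsf X_+\mathsf X_-$ are $N$-regular for all $N$.

\medskip

\textbf{Step 1: products.} Define $\langle P(v)P'(w)\rangle$ in the same way, using $\kappa_2$ for a pair made of a factor of $P$ and a factor of $P'$. Its constant term at $v=w$ is $\langle P\circ P'\rangle$, where the field $P\circ P'$ is given by Wick's rule. Namely, one sums over all partial pairings of factors $\mathsf X_\pm(v)$ with factors $\mathsf X_\pm(w)$ of the same sign, replaces each pair by $\hbar^2/(v-w)^2$, and takes the constant term at $v=w$. We claim that
\begin{equation}\label{step1}
P,P'\text{ are }(N-1)\text{-regular}\quad\Longrightarrow\quad\langle P\circ P'\rangle-\langle P\rangle\langle P'\rangle\text{ is holomorphic at }w_*\text{ up to degree }N.
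\end{equation}
Let $C=\langle P(v)P'(w)\rangle-\langle P(v)\rangle\langle P'(w)\rangle$. Group its terms according to the $k\geq1$ factors of $P$ lying in blocks that meet $P'$. By \eqref{kappa}, these factors act as $k$ additional points of $I$ in $\langle P'(w)\rangle$, each carrying $\hbar^2$ instead of an $\epsilon$. This raises the degree by $k$, so up to degree $N$ only the terms of degree at most $N-1$ of $\langle P'\rangle$ occur. Hence $C$ has no pole along $w=w_*$ and, symmetrically, none along $v=w_*$. Its only pole near $(w_*,w_*)$ is the diagonal, and \eqref{step1} follows.

\medskip

\textbf{Step 2: generation.} Set $e_\pm=\exp\big(\hbar^{-1}\int_w^{w+u\hbar}\mathsf X_\pm\big)$ and $e=e_++e_-=\sum_{j\geq0}e_ju^j$. With $\mathcal D=\partial_u-\hbar\partial_w$, we have
\[
\mathcal De_\pm=\mathsf X_\pm(w)\,e_\pm,\qquad\hbar\partial_we_\pm=\big(\mathsf X_\pm(w+u\hbar)-\mathsf X_\pm(w)\big)e_\pm.
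\]
Pairing $\mathsf X_\pm(v)$ with $e_\pm$ produces the factor $\hbar\big(\frac{1}{v-w-u\hbar}-\frac1{v-w}\big)$, expanded in $u$. Therefore
\[
\mathsf Q\circ e_\pm=\Big(\mathsf Q(w)-\hbar\,\partial_w\mathsf X_\mp(w)+\frac{\mathsf X_\mp(w+u\hbar)-\mathsf X_\mp(w)}{u}\Big)e_\pm.
\]
Substituting $\mathsf X_\mp=\mathsf L-\mathsf X_\pm$ and adding the two signs, we find
\[
\mathsf Q\circ e=\mathcal D(\mathsf L-\mathcal D)e+u^{-1}\big(\mathsf L(w+u\hbar)-\mathsf L(w)-\hbar\partial_w\big)e.
\]
The coefficient of $u^j$ expresses $(j+1)(j+2)e_{j+2}$ in terms of $e_0,\ldots,e_{j+1}$. Moreover $e_0=2$, $e_1=\mathsf L$ and $(\partial_w^i\mathsf L)P=(\partial_w^i\mathsf L)\circ P$. So every $e_j$ belongs to the smallest $\mathbb C[\hbar]$-module $\mathcal A$ of fields which contains $1,\mathsf L,\mathsf Q$ and is stable under $\partial_w$ and $\circ$.

\medskip

\textbf{Step 3: induction.} The fields $\mathsf L$ and $\mathsf Q$ are $0$-regular since $x$ is holomorphic at $q$. Suppose they are $(N-1)$-regular. By \eqref{step1}, so is every field of $\mathcal A$. Fix $(g,I)$ with $2g+n=N$, and define a meromorphic function $\delta$ near $q$ by
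\begin{equation}\label{delta}
\delta(\zeta_+)+\delta(\zeta_-)=[\hbar^{2g}\epsilon_I]\langle\mathsf L\rangle,\qquad
x(\zeta_-)\delta(\zeta_+)+x(\zeta_+)\delta(\zeta_-)=[\hbar^{2g}\epsilon_I]\langle\mathsf Q\rangle.
\end{equation}
Let $\langle\cdot\rangle'$ be obtained by replacing $\kappa_1$ with $\kappa_1-\hbar^{2g}\epsilon_I\delta$. Then $[\hbar^{2g}\epsilon_I]\langle P\rangle'$ vanishes for $P=\mathsf L,\mathsf Q$. The replacement does not affect terms of lower degree. Nor does it affect the difference in \eqref{step1} up to degree $N$, as each term of $C$ contains a cumulant of degree at least $2$. It follows that $[\hbar^{2g}\epsilon_I]\langle P\rangle'$ is holomorphic at $w_*$ for all $P\in\mathcal A$.

The same replacement turns $\mu_g$ into $\mu_g-\delta\,\dd y$. Since $e^{ux}E(\zeta_\pm,u)=e^{-u\hbar\partial_w/2}\langle e_\pm\rangle$, integration by parts gives, for all $k\geq0$,
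\[
\Res_{\zeta=q}x^k(\mu_g-\delta\,\dd y)=k!\Res_{w=w_*}[\hbar^{2g}\epsilon_I]\langle e_{k+1}\rangle'\,\dd w=0.
\]
As $x$ is a local coordinate at $q$, the form $\mu_g-\delta\,\dd y$ is holomorphic there. By Lemma~\ref{lem:rational}(iv), so is $\delta\,\dd y$. The trace of a holomorphic form under $y$ is holomorphic, so both quantities in \eqref{delta} are holomorphic at $w_*$.
\end{proof}

\subsection{Blobbed topological recursion}

To a simple zero $q$ of $\dd y$, with involution $\sigma_q$, we attach the recursion kernel \cite{EO07} of the exchanged curve:
\[
K_q(\zeta_0,\zeta)=\frac12\,\frac{\int_{\sigma_q\zeta}^\zeta B(\zeta_0,\cdot)}{\big(x(\zeta)-x(\sigma_q\zeta)\big)\dd y(\zeta)}.
\]

\begin{thm}\label{thm:blobbed}
Assume that the zeroes of $\dd y$ are simple. For $2g-1+n>0$, we have
\begin{equation}\label{btr}
\begin{split}
\chi_{g,n+1}(\zeta_0,I)={}&\sum_{\dd y(q)=0}\Res_{\zeta=q}K_q(\zeta_0,\zeta)\Big(\chi_{g-1,n+2}(\zeta,\sigma_q\zeta,I)+\sideset{}{'}\sum_{\substack{h+h'=g\\J\sqcup J'=I}}\chi_{h,1+\#J}(\zeta,J)\,\chi_{h',1+\#J'}(\sigma_q\zeta,J')\Big)\\
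&+\Phi_{g,n+1}(\zeta_0;I),
\end{split}
\end{equation}
where $\sum'$ omits the terms containing $\chi_{0,1}$, and the blob term is
\begin{equation}\label{blobterm}
\Phi_{g,n+1}(\zeta_0;I)=\Res_{\zeta=\infty}G(\zeta,\zeta_0)\big(\dd U_g(x(\zeta);I)-R_g(\zeta;I)\big).
\end{equation}
If a zero $q$ is multiple, \eqref{btr} holds with its contribution replaced by $-\Res_{\zeta=q}GR_g$. \fin
\end{thm}

\begin{proof}
Push the contour in \eqref{rec} to infinity. The point $\infty$ contributes \eqref{blobterm}. A zero $q$ of $\dd y$ contributes $-\Res_qGR_g$, which equals $\Res_qG\chi_{g,n+1}$ by Lemma~\ref{lem:rational}(iv).

Suppose that $q$ is simple. By Lemma~\ref{lem:loop}, the bracket in \eqref{btr} equals $(x(\zeta)-x(\sigma_q\zeta))\,\dd y\,\chi_{g,n+1}(\zeta,I)$ up to a holomorphic multiple of $\dd y^2$, which has no residue against $K_q$. The residue in \eqref{btr} is thus that of $\frac12(G(\zeta,\zeta_0)-G(\sigma_q\zeta,\zeta_0))\chi_{g,n+1}(\zeta,I)$. By the first statement of Lemma~\ref{lem:loop}, this is $\Res_qG\chi_{g,n+1}$.
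\end{proof}

\subsection{Identification of the blobs}

Let $\omega_{g,n}=\big(W_{g,n}+\delta_{g,0}\delta_{n,2}(x_1-x_2)^{-2}\big)\dd x_1\cdots\dd x_n$, with $x_i=x(\zeta_i)$ and $\zeta_i$ near $0$, and put $\bar\omega_{g,n}=(-1)^n\omega_{g,n}$. Define $\bar Y$ from $\bar\omega$ as $Y$ was defined from $\chi$, now differentiating at fixed $x_i$. Define $\bar U_g$ by \eqref{defU} with $\bar Y$ in place of $Y$. Note that $\bar Y_{0;\ell}(\zeta)=Y_\ell(\zeta)$, since the variation of $-y\,\dd x$ at fixed $x$ is the variation of $x\,\dd y$ at fixed $y$.

We use the analytic continuation and the linear loop equation for ordinary stuffed maps. They are proved in \cite{Bor14} for real weights, which suffices by analyticity, and read as follows in our notation.

\begin{thm}\cite{Bor14}\label{thm:ord}
For $2g-2+n>0$, the form $\omega_{g,n}$ is rational, with poles only where some $\zeta_i$ is $\infty$ or a zero of $\dd x$. For $(g,n)\neq(0,0)$ and $\zeta$ near $\infty$,
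\begin{equation}\label{keyord}
\bar\omega_{g,n+1}(\zeta,I)=\sum_{\ell\geq1}\bar Y_{g;\ell}(I)\,\dd f_\ell(x)+\dd\bar U_g(x;I).
\end{equation}
\fin
\end{thm}

Following \cite{BS}, the holomorphic part of a form $\vartheta$ is $\vartheta(\zeta_0)$ minus the residues of $G(\cdot,\zeta_0)\vartheta$ at the ramification points, and the \emph{blobs} are the holomorphic parts in all variables. For both $\omega_{g,n}$ and $\chi_{g,n}$, the residue theorem identifies the holomorphic part with $\mathcal H\vartheta(\zeta_0)=\Res_\infty G(\cdot,\zeta_0)\vartheta$. The ordinary and the fully simple blobs are therefore
\[
\phi_{g,n}=\mathcal H^{\otimes n}\omega_{g,n},\qquad\check\phi_{g,n}=\mathcal H^{\otimes n}\chi_{g,n}=\big(1\otimes\mathcal H^{\otimes(n-1)}\big)\Phi_{g,n}.
\]
Below we write $\oint_\infty=-\Res_{\zeta=\infty}$.

\begin{thm}\label{thm:same}
Assume $r\geq3D$. Then $R_g$ does not contribute to \eqref{blobterm}. For $1\leq\ell_j\leq D$ and $(g,s+n)\neq(0,1)$, the mixed series entering $U_g$ are
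\begin{equation}\label{mixed}
Y_{g;\ell_1,\ldots,\ell_s}(I)=\oint_\infty\cdots\oint_\infty\prod_{j=1}^sx(\zeta_j')^{\ell_j}\;\chi_{g,s+n}(\zeta'_1,\ldots,\zeta'_s,I).
\end{equation}
Moreover, for all $2g-2+n>0$,
\[
\check\phi_{g,n}=(-1)^n\phi_{g,n}.
\]
\fin
\end{thm}

\begin{proof}
\textbf{Orders at infinity.} We show by induction on the complexity that $\chi_{g,n}$ has order at most $D$ in each variable for $(g,n)\neq(0,1)$, and that $R_g$ has order at most $2D-r-1$. A similar filtration is used in \cite{ABDKS24} at regular points.

The claim holds for $B$ by Lemma~\ref{lem:rational}. The subtraction in $\tilde\kappa_2$ is harmless. Indeed $\zeta$ is a convergent Laurent series in $y^{-1/r}$, so the $j$-th derivatives with respect to $y(\zeta),y(\zeta')$ of
\[
\frac{1}{y'(\zeta)y'(\zeta')(\zeta-\zeta')^2}-\frac{1}{(y(\zeta)-y(\zeta'))^2}
\]
are $O(y^{-j-2})$ on the diagonal. This is the bound obeyed by a form of order $0$ in each variable.

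Give $u$ the order $-1$. A derivative $\partial_y$ lowers the order by $r$, and $\dd\frac1{\dd x}$ lowers it by $1$. So a term of $E$ of order at most $e$ contributes to $\mu_g$ a form of order at most $e+r+1$. The terms of $E$ are built from two kinds of pieces:
\begin{itemize}
\item \emph{legs}, where $u^{2i+1}\partial_y^{2i}\frac{1}{\dd y}$ acts on one variable of a differential other than $\chi_{0,1}$. Each leg adds at most $D-(2i+1)(r+1)$ to the order;
\item factors $u^{2i+1}\partial_y^{2i}x$ with $i\geq1$, of order at most $-2i(r+1)$.
\end{itemize}
All these numbers are negative. A single leg with $i=0$ gives $\chi_{g,n+1}$. Any other term has order at most $2D-2(r+1)$. Thus $R_g$ has order at most $2D-r-1\leq-D-1$. By Lemma~\ref{lem:rational}(iv), $\chi_{g,n+1}=\mu_g-R_g$ has order at most $D$, which completes the induction. Since $G$ has order at most $D$, we get $\Res_\infty GR_g=0$. Likewise,
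\begin{equation}\label{test}
\oint_\infty x^k\chi_{g,n+1}(\cdot,I)=\oint_\infty x^k\mu_g(\cdot\,;I)\qquad\text{for all integers }k\leq D.
\end{equation}

\medskip

\textbf{Mixed series.} For $s=1$, formula \eqref{mixed} follows from \eqref{test} and \eqref{key}. For $(g,n,s)=(0,0,2)$, it follows by differentiating $\Map_{0;\ell}=-\oint x^\ell y\,\dd x$ at fixed $x$. To pass from $s$ to $s+1$, apply $\ell\partial_{t_\ell}$ with $\ell\leq D$, keeping $y$ fixed in all variables. This does not change $r$. Acting on $\chi_{g,s+n}$, the derivative gives the desired term, by the case $s=1$. Acting on $x^{\ell_j}$, it gives $\ell_jx^{\ell_j-1}Y_\ell/\dd y$, of order at most $2D-r-1$. The integrand in $\zeta'_j$ then has order at most $3D-r-1<0$, so it has no residue.

Formula \eqref{mixed} also holds for $\bar Y$ and $\bar\omega$: use \eqref{keyord} and differentiate at fixed $x$.

\medskip

\textbf{Comparison.} For $2g-2+n>0$ and integers $k_i\leq D$, let $c_g(k_1,\ldots,k_n)=\oint_\infty\cdots\oint_\infty\prod_ix(\zeta_i)^{k_i}\chi_{g,n}$, and define $\bar c_g$ likewise from $\bar\omega_{g,n}$. These are symmetric functions of the $k_i$. If all $k_i$ are positive, both equal $\Map_{g;k_1,\ldots,k_n}$ by \eqref{mixed}. If some $k_i$ is zero, both vanish.

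Suppose $k_1<0$. Then \eqref{test}, \eqref{key} and \eqref{mixed} express $c_g(k_1,\ldots,k_n)$ as a polynomial in three kinds of quantities: the $c_g(\ell,k_2,\ldots,k_n)$ with $1\leq\ell\leq D$, numbers $c$ of smaller complexity, and double integrals of $B$. By \eqref{keyord}, $\bar c_g$ satisfies the same relation. Induction on the complexity, and then on the number of negative $k_i$, gives $c_g=\bar c_g$. Finally, $G$ is a Laurent series in $x^{-1}$ with no power above $x^D$. Hence $\mathcal H^{\otimes n}\chi_{g,n}=\mathcal H^{\otimes n}\bar\omega_{g,n}$.
\end{proof}

\begin{rem}
For usual maps, $D=0$ and $U_g=0$. So $\Phi_{g,n}=0$, and \eqref{btr} is the main theorem of \cite{BCGF}. Smallness of the weights is no restriction there. Indeed, the series are homogeneous under $(t,t_k)\mapsto(\lambda^2t,\lambda^{2-k}t_k)$, so small $t$ with arbitrary $t_3,\ldots,t_{r+1}$ is covered. \fin
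\end{rem}

\section{Applications}\label{S5}

We now decide conjecture (L), and return to two topics discussed in \cite{BCGF}.

\subsection{Maps with loops}

\subsubsection{Bounded perimeters}

\begin{thm}\label{thm:L}
Consider maps with loops with finitely many non-zero weights, small enough, such that the zeroes of $\dd y$ are simple.
\begin{itemize}
\item[(i)] If $r\geq3D$, the $\chi_{g,n}$ satisfy topological recursion on the exchanged spectral curve.
\item[(ii)] If $2\leq r<3D$ and the matrix $(t_{0;k,\ell})_{k,\ell\leq D}$ is invertible, this fails already for $\chi_{0,3}$. \fin
\end{itemize}
\end{thm}

\begin{proof}
Here $U_g=0$, so (i) follows from Theorems~\ref{thm:blobbed} and \ref{thm:same}. For (ii), formulas \eqref{R03} and \eqref{blobterm} give
\[
\Phi_{0,3}=-\Res_{\zeta=\infty}\frac{B(\zeta,\zeta_0)B(\zeta,\zeta_1)B(\zeta,\zeta_2)}{\dd x\,\dd y}=-\sum_{j,k,\ell}Y_j(\zeta_0)Y_k(\zeta_1)Y_\ell(\zeta_2)\Res_{\zeta=\infty}\frac{\dd f_j\,\dd f_k\,\dd f_\ell}{\dd x\,\dd y},
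\]
where the sum is finite. The $Y_\ell$ are linearly independent. So $\Phi_{0,3}=0$ would force the trilinear form $\Res_\infty\dd F\,\dd F'\,\dd F''/(\dd x\,\dd y)$ to vanish on the span of the $f_\ell$. Since the matrix $\tau_{0;k,\ell}=t_{0;k,\ell}/(k\ell)$ is invertible, this span contains functions $F_k=x^k+O(x^{-1})$ for $1\leq k\leq D$. As $3\leq r+1\leq3D$, we can choose $k_1,k_2,k_3$ in this range with sum $r+1$. Then $\dd F_{k_1}\dd F_{k_2}\dd F_{k_3}/(\dd x\,\dd y)$ has exactly a simple pole at $\infty$, and its residue is not zero.
\end{proof}

In case (ii) we have $\check\phi_{0,3}=\Phi_{0,3}\neq0$, whereas the ordinary blobs of maps with loops vanish. So the bound in Theorem~\ref{thm:same} is optimal. For example, with cylinders of perimeters $(1,1)$, conjecture (L) is true when the discs are quadrangles and false when they are triangles.

\begin{rem}
One counterexample can be checked by hand. Let $t_{0;2,2}$ be the only non-zero weight. Then $y$ is linear in $\zeta$, so there is no ramification point and topological recursion returns $0$. Yet gluing two such cylinders along one side produces a planar surface bounded by three disjoint simple $2$-gons. Hence $\FSMap_{0;2,2,2}\neq0$. \fin
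\end{rem}

\subsubsection{The \texorpdfstring{$O(\nu)$}{O(nu)} model}

One might hope that (L) survives for the model which motivates the terminology. Consider usual maps carrying disjoint self-avoiding loops that cross internal triangles. Each loop has weight $\nu$ and each crossed triangle has weight $\eta$. The other internal faces have weights encoded by a polynomial $V_0(x)=x^2/2-\sum_{\ell}t_\ell x^\ell/\ell$. Viewing each ring of triangles as one cell \cite{BEO}, we obtain maps with loops with
\[
T(m)=\sum_\ell\frac{t_\ell m_\ell}{\ell}+\frac\nu2\sum_{\substack{k,\ell\geq0\\k+\ell\geq1}}\frac{(k+\ell-1)!}{k!\,\ell!}\,\eta^{k+\ell}m_km_\ell,\qquad m_0=t.
\]
Put $\varsigma(x)=\eta^{-1}-x$.

\begin{thm}\label{thm:On}
Fix $t,\nu\neq0$, and let $\eta\neq0$ and the $t_\ell$ be small enough. Exclude the case where both $\nu=\pm1$ and $V_0''\circ\varsigma=-\nu V_0''$. Then $\chi_{0,3}$ is not a finite sum of products of forms in one variable. Consequently, it is not produced by topological recursion on any spectral curve with finitely many ramification points. \fin
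\end{thm}

\begin{proof}
The number of planar loop-decorated maps with at most three boundaries grows at most exponentially with the number of edges. Hence there is a constant $C$ such that $|\Map_{0;\ell}|\leq C^\ell$ and $|\Map_{0;k,\ell}|\leq C^{k+\ell}$ for all small weights. In a fully simple map other than the single edge, each boundary edge is a side of an internal face. So $X_{0,1}-t/w$, $X_{0,2}$ and $X_{0,3}$ converge in any prescribed polydisc once the weights are small enough. After enlarging $C$, the identities of Lemma~\ref{lem:key} for discs and cylinders therefore hold analytically in the annulus $C<|x|<2C$ of the second sheet.

For our $T$ we have $f_\ell'(x)=x^{-\ell-1}+\nu\,\varsigma(x)^{-\ell-1}$ and
\[
y=V_0'(x)-W_{0,1}(x)-\nu W_{0,1}(\varsigma(x)),\qquad
\frac{Y_\ell}{\dd x}=-\ell\,\partial_{t_\ell}y\big|_x=\ell x^{\ell-1}+\sum_k\Map_{0;k,\ell}\,f'_k(x).
\]
It follows that
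\[
b_{12}\coloneqq\frac{B(\zeta_1,\zeta_2)}{\dd x_1\dd x_2}=\frac1{(x_1-x_2)^2}+\frac{\nu}{(x_1-\varsigma(x_2))^2}+\sum_{k,\ell}\Map_{0;k,\ell}\,f_k'(x_1)f'_\ell(x_2).
\]
These formulas continue $y$ and $b_{12}$ to the connected $\varsigma$-invariant domain $\Omega=\{|x|>C,\ |\varsigma(x)|>C\}$, on which the last sum is holomorphic.

By \eqref{R03} and \eqref{rec}, $\chi_{0,3}(\zeta_1,\zeta_2,\zeta_3)=\oint\prod_iB(\zeta,\zeta_i)/(\dd x\,\dd y)$. The residues at the two zeroes of $\dd x$ inside the contour are products of forms in one variable. With $y'=\dd y/\dd x$, the residues at the $\zeta_i$ add up to $\Psi\,\dd x_1\dd x_2\dd x_3$, where
\[
\Psi=\partial_{x_1}\frac{b_{12}b_{13}}{y'(x_1)}+\partial_{x_2}\frac{b_{12}b_{23}}{y'(x_2)}+\partial_{x_3}\frac{b_{13}b_{23}}{y'(x_3)}.
\]
Along $x_1=\varsigma(x_2)$, the coefficient of $(x_1-\varsigma(x_2))^{-3}$ in $\Psi$ is $-2\nu\big(b_{13}/y'(x_1)+b_{23}/y'(x_2)\big)$. If it vanished identically, its double pole at $x_3=x_1$ would give $y'\circ\varsigma+\nu y'=0$. But
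\[
y'\circ\varsigma+\nu y'=V_0''\circ\varsigma+\nu V_0''-(1-\nu^2)\,W_{0,1}'\circ\varsigma,
\]
and $W'_{0,1}(x)\sim-t/x^2$ at infinity, so this happens only in the excluded case.

Thus $\Psi$ has a pole in $x_1$ whose position moves with $x_2$, and the functions $\Psi(\cdot,x_2,x_3)$ span a space of infinite dimension. Finite dimension is expressed by the vanishing of determinants, so it is preserved by analytic continuation. Hence $\chi_{0,3}$ is not a finite sum of products on any open set. In topological recursion, each ramification point contributes such a finite sum in topology $(0,3)$.
\end{proof}

\begin{rem}
Theorem~\ref{thm:general}, with $U_g=0$, replaces (L) for all maps with loops, including the $O(\nu)$ model. We do not decide (L) in the case excluded from Theorem~\ref{thm:On}. Nor do we classify the remaining finite families of weights with $r<3D$ for which all the residues \eqref{blobterm} happen to vanish. \fin
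\end{rem}

\subsection{Symplectic invariance}

Consider usual maps with generic weights $t_3,\ldots,t_{r+1}$, where $r\geq2$. Let $\mathcal S$ be the ordinary spectral curve and $\check{\mathcal S}$ the exchanged one. For $g\geq2$, the free energy of the latter is
\[
\mathfrak F_g[\check{\mathcal S}]=\frac{1}{2-2g}\sum_{\dd y(q)=0}\Res_{\zeta=q}\Big(\int_q^\zeta x\,\dd y\Big)\chi_{g,1}(\zeta),
\]
and $\mathfrak F_g[\mathcal S]$ is defined symmetrically. In order to compare the two, \cite[Section 5.1]{BCGF} asks for the combinatorial meaning of the coefficients $\mathrm{Rest}_{g,(k)}=\oint_\infty x^k\chi_{g,1}$, for $k\leq r+1$.

\begin{cor}
For $g\geq2$ and $1\leq k\leq r+1$, we have $\mathrm{Rest}_{g,(k)}=\Map_{g;k}$. Moreover, with $\mathrm B_{2g}$ the Bernoulli number,
\[
\mathfrak F_g[\check{\mathcal S}]=\Map_{g,\emptyset},\qquad
\mathfrak F_g[\mathcal S]-\mathfrak F_g[\check{\mathcal S}]=\frac{\mathrm B_{2g}\,t^{2-2g}}{2g(2g-2)}.
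\]
\fin
\end{cor}

\begin{proof}
We refine the count of orders in the proof of Theorem~\ref{thm:same}, with $D=0$. The $\chi_{g,n}$ of positive complexity have no residue at $\infty$, so they have order at most $-1$. The only terms of $R_g(\zeta;\emptyset)$ that can reach the order $-r-1$ then come from a single factor $u^3\partial_y^2x$, or from a single regularised $B$ with two legs. Both belong to $g=1$. For $g\geq2$ the order is thus at most $-r-2$, and $\oint_\infty x^k\chi_{g,1}=\oint_\infty x^k\mu_g=\Map_{g;k}$ for $k\leq r+1$.

The variational formula \cite[Theorem 5.1]{EO07} states that if $x\,\dd y$ varies at fixed $y$ by $\oint_\infty F\,B$, then $\mathfrak F_g[\check{\mathcal S}]$ varies by $\oint_\infty F\chi_{g,1}$. For $\partial_{t_k}$ we have $F=x^k/k$. So $\mathfrak F_g[\check{\mathcal S}]-\Map_{g,\emptyset}$ depends only on $t$, and by homogeneity it is a multiple of $t^{2-2g}$. Both terms are holomorphic at $t=0$, where the curve is $x=\zeta$, $y=V'(\zeta)$. The multiple is therefore zero.

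By the same variational formula and \eqref{keyord}, $\mathfrak F_g[\mathcal S]-\Map_{g,\emptyset}$ does not depend on the $t_k$. It equals the free energy of the Gaussian curve, which is the stated Bernoulli term, see \textit{e.g.} \cite{IKT}.
\end{proof}

Corrections to symplectic invariance for general curves are studied in \cite{EO13,Hock}.

\subsection{Connection to free probability}

For $t=1$, the numbers $\FSMap_{0;k_1,\ldots,k_n}$ are the higher order free cumulants of the formal multi-trace matrix model with potential $T$ \cite{BGF}. The relations of \cite{BCGLS} express them through the higher order moments. The genus $0$ part of \eqref{rec} involves only planar series. It computes the free cumulants of all orders from $T$ and from those of orders $1$ and $2$, for every such model.

\end{document}
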